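# Beyond the half-gap bound for PT-symmetric harmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caliceti, Graffi and Sjöstrand proved that $H+iW$, with $W$ real and odd, has real spectrum when $\|W\|_\infty$ is less than half the spectral gap of $H$. We show, in every dimension and with the same constant, that it suffices to bound $W$ on individual eigenfunctions of $H$. The operator is then similar to a self-adjoint one. For $H=-d^2/dx^2+x^2$, whose half-gap is $1$, we raise the admissible sup norm to $1.12$. We also determine the exact threshold at high energy:
$$\kappa=\int_0^{\pi/2}\frac{ds}{\cos s+s\sin s}\approx1.265 .$$
At this threshold we construct a bounded smooth potential with real simple spectrum whose eigenfunctions do not form a basis.

## 1. Introduction

Let $(Jf)(x)=f(-x)$. Throughout, $H$ is a self-adjoint operator in $L^2(\mathbb R^d)$, bounded below and with compact resolvent. Its distinct eigenvalues $\ell_1<\ell_2<\cdots$ and eigenprojections $P_r$ satisfy
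$$\ell_{r+1}-\ell_r\ge2\delta>0,\qquad JP_r=\epsilon_rP_r,\quad \epsilon_r=\pm1. \tag{H}$$
The main examples are harmonic oscillators whose frequency ratios are quotients of odd integers [1]. For $-\Delta+|x|^2$ we have $\delta=1$. The potential $W$ is always **real, odd and measurable**, and it includes the coupling constant. We write $L=H+iW$.

### Previous results

The main theorem of Caliceti, Graffi and Sjöstrand [1, Theorem 3.2] states that $L$ has real spectrum if $\|W\|_\infty<\delta$. Later work strengthened the conclusion within that range.

- Albeverio, Motovilov and Shkalikov [2] proved similarity to a self-adjoint operator for $\|W\|_\infty<2\delta/\pi$. Bounds on the spectral subspaces were refined in [3].
- For the one-dimensional oscillator, Adduci and Mityagin [4] obtained an unconditional basis of eigenfunctions for every perturbation of norm less than $1$. They showed that $1$ is sharp among bounded operators.
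- Motovilov and Shkalikov [5] obtained an unconditional basis of spectral subspaces for perturbations of norm less than $\delta$, with arbitrary multiplicities.

A second group of results concerns perturbations that become negligible at high energy. It covers potentials with $\|Wh_k\|\to0$, where $h_k$ are the normalized Hermite functions [4], and potentials in suitable $L^p$ spaces with $p<\infty$ [6, 7]. Mityagin and Siegl [7, §1] list as open whether the Riesz property of the oscillator's spectral projections can fail for bounded potentials of norm at least $1$. To my knowledge, no reality or basis theorem was known on any $L^\infty$ ball of radius greater than $\delta$.

### New results

Following the one-dimensional definition in [4], put
$$\mu(W)=\sup_r\|WP_r\|=\sup\{\|W\psi\|:\ \psi\text{ a normalized eigenfunction of }H\}.$$
Clearly $\mu(W)\le\|W\|_\infty$.

**Theorem 1.** *Assume (H). If $\mu(W)<\delta$, then $L$, defined on $D(H)$, has compact resolvent and is similar to a self-adjoint operator. In particular its spectrum is real.*

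This contains the theorem of [1] and admits unbounded potentials. For $H=-\Delta+|x|^2$, each of the following conditions suffices:
$$|W(x)|\le a+\frac b{|x|},\qquad a+b\sqrt{\tfrac2{d-2}}<1\quad(d\ge3),\tag{1.1}$$
$$|W(x)|\le a+w(x_1),\qquad a+\pi^{-1/4}\|w\|_{L^2(\mathbb R)}<1.\tag{1.2}$$

Under (H) alone, the constant $\delta$ cannot be increased, even for the sup norm (see §3). For the one-dimensional oscillator it can. In the next two theorems, $H=-d^2/dx^2+x^2$, and "simple" means algebraically simple.

**Theorem 2.** *If $\|W\|_\infty\le1.12$, then $L$ has real simple spectrum and is similar to a self-adjoint operator.*

Write $\|W\|_{\rm tail}=\lim_{R\to\infty}\|W\|_{L^\infty(|x|>R)}$.

**Theorem 3 (sharp threshold).**

*(a) For each $g<\kappa$ there is $R$ such that $L$ is similar to a self-adjoint operator whenever $\|W\|_\infty\le g$ and $W=0$ on $[-R,R]$.*

*(b) If $W$ is bounded and $\|W\|_{\rm tail}<\kappa$, then all but finitely many eigenvalues of $L$ are real and simple, and $L$ has a Riesz basis of root functions.*

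*(c) For each $\varepsilon>0$ there are smooth odd real $W_1,W_2$, vanishing on any prescribed bounded interval, with $\|W_j\|_\infty\le\kappa+\varepsilon$ and $\|W_j\|_{\rm tail}=\kappa$, such that:*

- *$H+iW_1$ has infinitely many non-real eigenvalues;*
- *$H+iW_2$ has real simple spectrum, but the norms of its eigenprojections are unbounded. Hence its eigenfunctions do not form a Schauder basis, and it is not similar to a self-adjoint operator.*

**Corollary 4.** *In every dimension, $-\Delta+|x|^2+iW_2(x_1)$ fails to have the Riesz property of [7].*

The optimal sup-norm constant for reality of the whole spectrum in one dimension therefore lies in $[1.12,\kappa]$. I do not determine whether it equals $\kappa$. For $d\ge2$, the improvement is in the norm (Theorem 1), not in the constant.

The following function appears in the proofs of both Theorems 2 and 3:
$$A(m)=\frac1{2\pi}\int_0^{2\pi}|m-\cos\varphi|\,d\varphi=\frac2\pi\left(\sqrt{1-m^2}+m\arcsin m\right),\qquad |m|\le1.$$
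Substituting $m=\sin s$ gives
$$\int_0^1\frac{dm}{\sqrt{1-m^2}\,A(m)}=\frac{\pi\kappa}2.\tag{1.3}$$
Since $\cos s+s\sin s\ge1$ on $[0,\pi/2]$, we have $\kappa\le\pi/2<1.6$.

## 2. A resolvent criterion

Assume (H) and $\mu(W)<\infty$. By Cauchy–Schwarz,
$$\|W(H-z)^{-1}\|^2\le\sum_r\frac{\|WP_r\|^2}{|\ell_r-z|^2}.\tag{2.1}$$
The right side tends to zero as $|\operatorname{Im}z|\to\infty$, uniformly in $\operatorname{Re}z$. Thus, for real $s$, the operator $L_s=H+isW$ is closed on $D(H)$, has compact resolvent, and satisfies $L_s^*=JL_sJ$. In particular its spectrum is symmetric about $\mathbb R$. Put
$$G_s(z)=(L_s-z)^{-1},\qquad \lambda_0=\ell_1-\delta,\qquad \lambda_r=\tfrac12(\ell_r+\ell_{r+1})\quad(r\ge1).$$
The numerical range gives $\|G_s(z)\|\le1/\delta$ for $\operatorname{Re}z\le\lambda_0$.

The next proposition combines the Krein-signature argument (cf. [8]) with a contour estimate of the kind used in [5].

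**Proposition 5.** *Let $N\ge1$. Suppose that $G_s(z)$ exists and is uniformly bounded for $0\le s\le1$ and $\operatorname{Re}z=\lambda_r$, $r\ge N$. Let $Q_N$ be the Riesz projection of $L$ for $\operatorname{Re}z<\lambda_N$. For $r>N$, let $Q_r$ be the one for $\lambda_{r-1}<\operatorname{Re}z<\lambda_r$.*

*Then the ranges of the $Q_r$ form a Riesz basis of subspaces. For $r>N$, we have $\operatorname{rank}Q_r=\operatorname{rank}P_r$, and the corresponding eigenvalues are real. If $N=1$, this also holds for $r=1$, and $L$ is similar to a self-adjoint operator.*

*Proof.* Choose $\tau_0$ so that $\|WG_0(z)\|\le\frac12$ for $|\operatorname{Im}z|\ge\tau_0$. Let $\Gamma_r$, $r\ge N$, be the rectangles bounded by the lines $\operatorname{Im}z=\pm\tau_0$ and by consecutive lines among $\operatorname{Re}z=\lambda_0,\lambda_N,\lambda_{N+1},\dots$. They enclose the spectrum of every $L_s$ and define Riesz projections $Q_r(s)$.

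Set $F_s(z)=\|G_s(z)f\|^2+\|WG_s(z)f\|^2$. We claim that
$$\sum_r\int_{\Gamma_r}F_s(z)\,|dz|\le C\|f\|^2.\tag{2.2}$$
For $T=I$ or $T=W$, residues and Schur's test give
$$\sum_\pm\int_{\mathbb R}\|TG_0(\xi\pm i\tau_0)f\|^2d\xi=\sum_{r,r'}\frac{8\pi\tau_0\langle TP_rf,TP_{r'}f\rangle}{(\ell_r-\ell_{r'})^2+4\tau_0^2}\le C\|f\|^2 .$$
On these two lines $\|G_s\|\le2/\tau_0$, and
$$WG_s=(1+isWG_0)^{-1}WG_0,\qquad G_s=G_0-isG_sWG_0 .$$
Hence $\|WG_s\|\le1$ and $F_s\le CF_0$ there. This handles the horizontal sides.

Now let $z$ lie on a vertical side $\operatorname{Re}z=\lambda_r$, and let $z'=\xi+i\tau_0$ with $|\xi-\lambda_r|<\delta$. The resolvent identity gives
$$\|G_s(z)f\|\le C\|G_s(z')f\|,\qquad \|WG_s(z)f\|\le\|WG_s(z')f\|+C\|G_s(z)f\|.$$
So $F_s(z)\le CF_s(z')$. Averaging over $\xi$ and summing over $r$ proves (2.2).

We have $G_s-G_{s'}=-i(s-s')G_sWG_{s'}$ and $G_s(z)^*=JG_s(\bar z)J$. Therefore (2.2) yields
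$$\sum_r|\langle(Q_r(s)-Q_r(s'))f,f'\rangle|\le C|s-s'|\,\|f\|\,\|f'\|.$$
Taking $s'=0$ gives $\sum_r|\langle Q_r(s)f,f'\rangle|\le C\|f\|\|f'\|$. The weak sum $\sum_rQ_r(s)$ is thus a bounded projection. It is norm continuous in $s$ and equals $I$ at $s=0$, so it always equals $I$. A complete family of mutually disjoint projections with $\sum_r|\langle Q_rf,f\rangle|<\infty$ for all $f$ defines a Riesz basis of subspaces [5, Theorem A].

Suppose $r>N$ or $r=N=1$. The operator $\epsilon_rJQ_r(s)$ is self-adjoint, continuous in $s$, of constant finite rank, and equal to $P_r$ at $s=0$. Hence it is nonnegative. So $\epsilon_r\langle J\cdot,\cdot\rangle$ is positive definite on $\operatorname{ran}Q_r$. Since $L$ is symmetric for this form, its eigenvalues there are real.

If $N=1$, then $S=\sum\epsilon_rQ_r$ is a bounded involution commuting with $G_1(z)$. Thus $\eta=JS$ is positive and boundedly invertible, and
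$$\eta\,G_1(z)=G_1(\bar z)^*\eta .\tag{2.3}$$
It follows that $\eta^{1/2}L\eta^{-1/2}$ is self-adjoint. ∎

## 3. Proof of Theorem 1

Fix $r\ge1$. For $\psi\in D(H)$ write
$$u=\sum_{k\le r}P_k\psi,\qquad v=\psi-u,\qquad E(\psi)=\langle|H-\lambda_r|\psi,\psi\rangle\ge\delta\|\psi\|^2 .$$
For $\operatorname{Re}z=\lambda_r$ and $0\le s\le1$, the symmetry of $W$ gives
$$\operatorname{Re}\langle(L_s-z)\psi,v-u\rangle\ge E(\psi)-2|\langle Wu,v\rangle|.$$
Suppose that, for some $\gamma<1$ independent of $r$ and $\psi$,
$$2|\langle Wu,v\rangle|\le\gamma E(\psi).\tag{3.1}$$
Since $\|v-u\|=\|\psi\|$, we then get $\|G_s(z)\|\le((1-\gamma)\delta)^{-1}$, and Proposition 5 applies with $N=1$.

For $j\ge0$ put $u_j=P_{r-j}\psi$ (zero if $j\ge r$) and $v_j=P_{r+1+j}\psi$. By (H),
$$E(\psi)\ge\delta\sum_{j\ge0}(2j+1)(\|u_j\|^2+\|v_j\|^2).$$
The following inequality has exactly these weights. It gives (3.1) with $\gamma=\mu(W)/\delta$, and so proves Theorem 1.

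**Lemma 6.** $\displaystyle 2|\langle Wu,v\rangle|\le\mu(W)\sum_{j\ge0}(2j+1)(\|u_j\|^2+\|v_j\|^2).$

*Proof.* Normalize $\mu(W)=1$. Let $a_j=\|u_j\|$ and $b_k=\|v_k\|$. Write $|\langle Wu_j,v_k\rangle|=a_jb_kw_{jk}$, omitting pairs with $a_jb_k=0$. Bessel's inequality and the symmetry of $W$ give
$$\sum_kw_{jk}^2\le1,\qquad\sum_jw_{jk}^2\le1.$$
By the arithmetic–geometric mean inequality,
$$2a_jb_kw_{jk}\le\frac{a_j^2+b_k^2}{2}\,w_{jk}^2+\frac{2a_j^2b_k^2}{a_j^2+b_k^2}.$$
The first terms sum to at most $\frac12\sum_j(a_j^2+b_j^2)$. The second term is at most $2a_j^2$ if $k<j$, at most $2b_k^2$ if $j<k$, and at most $\frac12(a_j^2+b_j^2)$ if $j=k$. So the second terms sum to at most $\sum_j(2j+\frac12)(a_j^2+b_j^2)$. ∎

**Conditions (1.1) and (1.2).** Each eigenspace of $-\Delta+|x|^2$ has an orthogonal basis
$$|x|^le^{-|x|^2/2}L_k^{(\alpha)}(|x|^2)\,Y_{lm},\qquad\alpha=l+d/2-1,$$
in which each spherical harmonic occurs at most once. The form of $|x|^{-2}$ is diagonal in this basis. Its entries are
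$$\frac{\int_0^\infty t^{\alpha-1}e^{-t}L_k^{(\alpha)}(t)^2dt}{\int_0^\infty t^{\alpha}e^{-t}L_k^{(\alpha)}(t)^2dt}=\frac1\alpha\le\frac2{d-2}.$$
So (1.1) implies $\mu(W)<1$. For (1.2), write an eigenfunction as $\sum_kh_k(x_1)f_k(x_2,\dots,x_d)$. The $f_k$ are mutually orthogonal, and the classical bound $|h_k|\le\pi^{-1/4}$ gives the claim.

**Optimality of $\delta$ under (H).** Let $(e_k)_{k\ge0}$ be a real orthonormal basis of the even functions, and put $o_k=(\operatorname{sgn}x_1)e_k$. Define $He_k=(4k+1)\delta e_k$ and $Ho_k=(4k+3)\delta o_k$. Then $H+ig\operatorname{sgn}x_1$ has eigenvalues $(4k+2)\delta\pm\sqrt{\delta^2-g^2}$, which are non-real for $g>\delta$.

## 4. Proof of Theorem 2

From now on $H=-d^2/dx^2+x^2$, so $Hh_k=(2k+1)h_k$ and $\lambda_n=2n$. We write $\nu=\sqrt{2n}$. The gain over the constant $1$ comes from the fact that consecutive Hermite functions have uniformly different moduli.

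**Lemma 7.** *For every $n\ge1$, $\int|h_{n-1}h_n|\,dx<0.832$.*

*Proof.* Write $h_{n-1}+ih_n=\varrho e^{i\vartheta/2}$ with $\varrho>0$, and put $\xi=x/\nu$. The ladder relations $h_{n-1}'=xh_{n-1}-\nu h_n$ and $h_n'=\nu h_{n-1}-xh_n$ give
$$\vartheta'=2\nu(1-\xi\sin\vartheta),\qquad(\varrho^2)'=2\nu\xi\varrho^2\cos\vartheta .$$
Let $\mathbb E$ denote integration against the probability measure $\frac12\varrho^2dx$. The standard matrix elements of $x$ and $x^2$ give $\mathbb E\,\xi^2=\mathbb E(\xi\sin\vartheta)=\frac12$. The quantity to be estimated is $\mathbb E|\sin\vartheta|$.

The function $\Phi(\vartheta)=\int_0^\vartheta(|\sin\varphi|-\frac2\pi)\,d\varphi$ is $C^1$ and $\pi$-periodic. Expanding $\int(\varrho^2\Phi(\vartheta))'dx=0$ gives
$$\mathbb E|\sin\vartheta|=\frac2\pi+\mathbb E(\xi T),\qquad T=\Phi'\sin\vartheta-\Phi\cos\vartheta=\operatorname{sgn}(\sin\vartheta)\,(1-A(\cos\vartheta)).$$

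Put $q=1-2/\pi$ and $\sigma=|\sin\vartheta|$. We claim that
$$q\sigma^2\le1-A(\sqrt{1-\sigma^2})\le q\sigma .$$
The function $A$ is a power series in $m^2$ with nonnegative coefficients, with $A(0)=2/\pi$ and $A(1)=1$. Hence $A(m)\le2/\pi+qm^2$, which is the lower bound. The derivative of the middle expression at $\sigma=\cos\varphi$ is $\frac2\pi\varphi\cot\varphi$, which increases with $\sigma$. So that expression is convex, and the upper bound follows.

Let $\omega=2\sqrt2-2$, so that $\omega^2/4=1-\omega=3-2\sqrt2$. The claim implies $|T-q\omega\sin\vartheta|\le q(3-2\sqrt2)$. Since $\mathbb E|\xi|\le1/\sqrt2$,
$$\mathbb E|\sin\vartheta|\le\frac2\pi+q\left(\frac\omega2+\frac{3-2\sqrt2}{\sqrt2}\right)=\frac2\pi+\Big(1-\frac2\pi\Big)\Big(\frac5{\sqrt2}-3\Big)=0.8312\ldots\qquad∎$$

We now verify (3.1) at $\lambda_n=2n$. Split $u=u'+u''$ and $v=v'+v''$ by parity, where $u'$ has the parity of $h_{n-1}$ and $v'$ that of $h_n$. Since $W$ is odd,
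$$\langle Wu,v\rangle=\langle Wu',v'\rangle+\langle Wu'',v''\rangle .$$
The levels in $u''$ and $v''$ are at distance at least $3$ from $2n$. Hence
$$2|\langle Wu'',v''\rangle|\le\tfrac{1.12}3\,(E(u'')+E(v'')).$$

For the other term, assume $u',v'\ne0$ and define $\theta_1,\theta_2\in[0,\pi/2]$ by
$$\cos\theta_1=\frac{|\langle u',h_{n-1}\rangle|}{\|u'\|},\qquad\cos\theta_2=\frac{|\langle v',h_n\rangle|}{\|v'\|}.$$
Put $p_j=(\cos\theta_j,\sqrt5\sin\theta_j)$. All other levels in $u'$ and $v'$ are at distance at least $5$ from $2n$. So $E(u')\ge|p_1|^2\|u'\|^2$ and $E(v')\ge|p_2|^2\|v'\|^2$.

Let $c=0.832=\cos\theta_0$. By Lemma 7 and the triangle inequality for angles, the $L^2$ angle between $|u'|$ and $|v'|$ is at least $\theta_0-\theta_1-\theta_2$. If this number is nonnegative, then
$$\frac{\int|u'v'|}{\|u'\|\|v'\|}\le\cos(\theta_0-\theta_1-\theta_2)=p_1\cdot Mp_2,\qquad M=\begin{pmatrix}c&\sin\theta_0/\sqrt5\\ \sin\theta_0/\sqrt5&-c/5\end{pmatrix}.$$
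Here $\|M\|=\frac15(2c+\sqrt{4c^2+5})<0.891$, so the ratio is at most $0.891|p_1||p_2|$.

If $\theta_1+\theta_2>\theta_0$, apply the same identity to smaller angles with sum $\theta_0$. Since $|p_j|$ increases with $\theta_j$, this gives $1\le0.891|p_1||p_2|$, and the bound on the ratio still holds.

As $1.12\cdot0.891<0.998$, we obtain (3.1) with $\gamma=0.998$. Proposition 5 proves Theorem 2. ∎

## 5. The high-energy limit

For $0\le t\le\pi/2$ put
$$x=\nu\cos t,\qquad \phi_n(t)=n(t-\sin t\cos t)+\pi/4 .$$
We use two standard facts.

**Equidistribution.** Let $f(t,\varphi)$ be bounded, Borel, almost everywhere continuous and $2\pi$-periodic in $\varphi$. Then
$$f(t,2\phi_n(t))\rightharpoonup\frac1{2\pi}\int_0^{2\pi}f(t,\varphi)\,d\varphi\quad\text{weak* in }L^\infty(0,\pi/2).\tag{5.1}$$
This follows from the Riemann–Lebesgue lemma and approximation.

**Arcsine law.** For fixed $j$, the distribution of $x/\nu$ under $h_{n+j}^2dx$ converges to $d\xi/(\pi\sqrt{1-\xi^2})$ on $[-1,1]$. Indeed, $x/\nu$ is a Jacobi matrix in the Hermite basis whose off-diagonal entries near index $n$ tend to $\frac12$, so all moments converge.

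**Lemma 8.** *Fix $t_0\in(0,\pi/2)$ and let $n\to\infty$ along a sequence. Let $W_n$ be uniformly bounded, odd and real, and zero for $|x|>\nu\cos t_0$. Suppose that*
$$W_n(\nu\cos t)\,(1,\cos2\phi_n,\sin2\phi_n)\rightharpoonup(w_0,w_1,w_2)\quad\text{weak*}.$$
*Let $(\alpha_\pm,\beta_\pm)$ solve*
$$\begin{aligned}2\dot\alpha&=\pm iw_2\alpha+\big(\pm i(w_0+w_1)-z\big)\beta,\\ 2\dot\beta&=\big(z\mp i(w_0-w_1)\big)\alpha\mp iw_2\beta,\end{aligned}\qquad(\alpha,\beta)(0)=(1,0),\tag{5.2}$$
*and put $\Delta(z)=(\alpha_+\alpha_--\beta_+\beta_-)(\pi/2)$. Then $\Delta$ is the locally uniform limit of functions $\Delta_n$, holomorphic in $|z|<2n$, which vanish exactly when $2n+z$ is an eigenvalue of $H+iW_n$.*

*Proof.* Let $\lambda=2n+z$, and let $\psi$ solve $-\psi''+(x^2\pm iW_n)\psi=\lambda\psi$. With $p=\nu\sin t$ and $\phi=\phi_n$, define $(\alpha,\beta)$ by
$$p^{1/2}\psi=\alpha\sin\phi+\beta\cos\phi,\qquad-p^{-1/2}\psi'=\alpha\cos\phi-\beta\sin\phi .$$
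Using $\dot x=-p$ and $\dot\phi=p^2$, we find, with $V=\pm iW_n-z$,
$$2\frac d{dt}\binom\alpha\beta=\left[V\begin{pmatrix}\sin2\phi&1+\cos2\phi\\ \cos2\phi-1&-\sin2\phi\end{pmatrix}+\cot t\begin{pmatrix}-\cos2\phi&\sin2\phi\\ \sin2\phi&\cos2\phi\end{pmatrix}\right]\binom\alpha\beta .$$
On $[t_0,\pi/2]$ the coefficients are bounded and converge weak* to those of (5.2). By Gronwall's inequality, Arzelà–Ascoli and the integral form of the equation, solutions that converge at one point converge uniformly on this interval to a solution of the limit system.

Let $y$ solve the unperturbed equation and decay at $+\infty$. By the values of parabolic cylinder functions at zero [9, §12.2(ii)] and the reflection formula for $\Gamma$, we may normalize it by
$$y(0)=\nu^{-1/2}\sin\frac{\pi(1+\lambda)}4,\qquad y'(0)=-2\nu^{-1/2}\,\frac{\Gamma(\frac{3+\lambda}4)}{\Gamma(\frac{1+\lambda}4)}\cos\frac{\pi(1+\lambda)}4 .$$
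The Gamma quotient is $\frac\nu2(1+o(1))$. So the coordinates $(\alpha,\beta)$ of $y$ at $t=\pi/2$ tend to $(\cos\frac{\pi z}4,\sin\frac{\pi z}4)$. By the preceding paragraph with zero potential, its coordinates at $t_0$ tend to $(\cos\frac{zt_0}2,\sin\frac{zt_0}2)$. This is the value at $t_0$ of the solution of (5.2), because the $w_j$ vanish on $[0,t_0]$.

Let $\psi_\pm$ be the solutions with potential $\pm iW_n$ that equal $y$ for $x\ge\nu\cos t_0$. Their coordinates converge to $(\alpha_\pm,\beta_\pm)$. The number $\lambda$ is an eigenvalue exactly when $\psi_+(x)$ and $\psi_-(-x)$ are proportional, that is, when $(\psi_+\psi_-'+\psi_+'\psi_-)(0)=0$. Since $2\phi_n(\pi/2)=n\pi+\pi/2$, this expression equals, up to sign, $\alpha_+\alpha_--\beta_+\beta_-$ formed from the coordinates of $\psi_\pm$ at $t=\pi/2$. Call the latter $\Delta_n(z)$. These functions are holomorphic and locally uniformly bounded, and they converge pointwise to $\Delta$. Vitali's theorem completes the proof. ∎

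## 6. Proof of Theorem 3(a) and (b)

**Lemma 9.** *For $0<g<\kappa$ there are $N$ and $C$ such that $\|(H+iW-2n)^{-1}\|\le C$ whenever $n\ge N$ and $\|W\|_\infty\le g$.*

*Proof.* Fix $g'\in(g,\kappa)$ and $t_0\in(0,\pi/2)$. Call $W$ *truncated* if it vanishes for $|x|>\nu\cos t_0$.

*Step 1. For large $n$, no truncated $W$ with $\|W\|_\infty\le g'$ has $2n$ as an eigenvalue.*

Otherwise, weak* compactness and Lemma 8 give a limit system with $\Delta(0)=0$. At $z=0$ its two solutions are complex conjugates. Write $(\alpha,\beta)=(\alpha_+,\beta_+)$ and
$$m=\frac{|\alpha|^2-|\beta|^2}{|\alpha|^2+|\beta|^2}.$$
Then $m(0)=1$ and $m(\pi/2)=0$. From (5.2),
$$\dot m=\frac{2\operatorname{Im}(\bar\alpha\beta)}{|\alpha|^2+|\beta|^2}\,(w_0m-w_1).$$
The first factor has modulus at most $\sqrt{1-m^2}$. The second is the weak* limit of $W_n(\nu\cos t)(m-\cos2\phi_n)$, so by (5.1) its modulus is at most $g'A(m)$. Hence
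$$|\dot m|\le g'\sqrt{1-m^2}\,A(m).$$
Integrate up to the first zero of $m$, starting from the last earlier time at which $m=1$. By (1.3) this gives $\pi\kappa/2\le g'\pi/2$, a contradiction.

*Step 2. For such $n$ and truncated $W$ with $\|W\|_\infty\le g$, the resolvent at $2n$ is bounded by a constant $C_0$ depending only on $g$ and $g'$.*

Put $D=(-1)^nJ(H-2n)$ and $K=(-1)^niJW$. Both are self-adjoint, and
$$D+sK=(-1)^nJ(L_s-2n).$$
By Step 1 this operator is invertible for $0\le s\le g'/g$. The spectrum of $D$ lies in $1+4\mathbb Z$, so $(D-1)(D+3)\ge0$.

Let $e(s)$ be an analytic eigenvalue branch of $D+sK$, with unit eigenvector $\psi$ [10, §VII.3]. For $0\le s\le g'/g$,
$$2\langle D\psi,\psi\rangle\ge3-\|D\psi\|^2\ge3-(g'+|e|)^2 .$$
Since $g'<1.6$, whenever $|e|\le0.05$ we have
$$s\,e'(s)=e-\langle D\psi,\psi\rangle\le-0.08 .$$
If $|e(1)|\le\min\{0.05,\ 0.08\log(g'/g)\}$, then $e$ would therefore vanish somewhere in $[g/g',g'/g]$. This is impossible, which proves Step 2.

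*Step 3. Removing the truncation.*

Let $\chi$ be the indicator of $\{|x|>\nu\cos t_0\}$. The estimate (2.1), applied to $\chi$, and the arcsine law give
$$\limsup_{n\to\infty}\|\chi G_0(2n)\|^2\le\frac{2t_0}\pi\sum_{j\in\mathbb Z}\frac1{(2j+1)^2}=\frac{\pi t_0}2 .$$
Let $G'$ be the resolvent at $2n$ for $W'=(1-\chi)W$. Since $G'=G_0(2n)(1-iW'G')$, for large $n$ we have
$$\|\chi WG'\|\le g\sqrt{2t_0}\,(1+gC_0).$$
The constant $C_0$ does not depend on $t_0$, so we can choose $t_0$ to make this at most $\frac12$. A Neumann series gives the lemma with $C=2C_0$. ∎

**Proof of (a).** Take $N$ from Lemma 9. By compactness of the resolvent, we can choose $R$ so that $g\|1_{|x|>R}G_0(2n)\|\le\frac12$ for $1\le n<N$. For $n\le0$ use the numerical range. Then, for $W$ as in (a),
$$\sup_{n\in\mathbb Z,\ 0\le s\le1}\|G_s(2n)\|<\infty.\tag{6.1}$$

We use the Gearhart–Prüss theorem [11]: if $Z$ generates a $C_0$-semigroup on a Hilbert space, then $e^Z-I$ is boundedly invertible if and only if the resolvent of $Z$ exists and is uniformly bounded on $2\pi i\mathbb Z$.

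Since $W$ is bounded, $iL_s$ generates a group, and $e^{itL_s}$ is norm continuous in $s$. Taking $Z=i\pi L_s$, we conclude that
$$\eta_s=J\sin(\pi L_s/2)=\tfrac1{2i}Je^{-i\pi L_s/2}(e^{i\pi L_s}-I)$$
is bounded and boundedly invertible. It is self-adjoint because $L_s^*=JL_sJ$. Moreover $\eta_0=I$, since $Jh_k=(-1)^kh_k$ and $\sin(\pi(2k+1)/2)=(-1)^k$.

By continuity and invertibility, $C^{-1}\le\eta_s\le C$ for $0\le s\le1$. Also $\eta_sG_s(z)=G_s(\bar z)^*\eta_s$. As in (2.3), $\eta_s^{1/2}L_s\eta_s^{-1/2}$ is self-adjoint. ∎

The resolvent norm of a self-adjoint operator on a vertical line is largest on the real axis. So this similarity and (6.1) also give
$$\sup\{\|G_s(z)\|:\ \operatorname{Re}z\in2\mathbb Z,\ 0\le s\le1\}<\infty.\tag{6.2}$$

**Proof of (b).** Write $W=W'+U$, where $W'$ is as in (a) and $U$ is bounded with compact support. The arcsine law gives $\|Uh_k\|\to0$. By (2.1),
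$$\sup_{\operatorname{Re}z=2n}\|UG_0(z)\|\longrightarrow0\qquad(n\to\infty).\tag{6.3}$$
Let $G_s'$ be the resolvent of $H+isW'$. Then $UG_s'=UG_0(1-isW'G'_s)$. By (6.2) and (6.3), this has norm at most $\frac12$ on the lines $\operatorname{Re}z=2n$ for all large $n$, uniformly in $s$. So Proposition 5 applies with some $N$. The projection $Q_N$ has finite rank and all later ones have rank one, which proves (b). ∎

## 7. Sharpness

We use the following stability property. It holds because $H+iU$ has compact resolvent.

**(S)** Let $U$ be bounded, and let $V_j\to0$ almost everywhere with $\sup_j\|V_j\|_\infty<\infty$. Then the resolvents of $H+i(U+V_j)$ converge in norm to that of $H+iU$, uniformly on compact subsets of its resolvent set. Hence the Riesz projections converge too. In particular, the convergence is uniform, as $R\to\infty$, over all perturbations $V$ with $|V|\le2$ that vanish on $[-R,R]$.

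The next construction is a resonant potential in the spirit of Wigner and von Neumann. It is chosen to give equality in the differential inequality of Step 1 above.

**Lemma 10.** *Let $g>\kappa$ and $R>0$, and let $U$ be odd, real, bounded and compactly supported. There is an odd real $B\in C_c^\infty$, with $|B|\le g$ and $B=0$ on $[-R,R]$, such that $H+i(U+B)$ has a non-real eigenvalue with real part greater than $R$.*

*Proof.* By (1.3), a solution of $\dot\theta=gA(\cos\theta)$ passes from $0$ to $\pi/2$ in time $\pi\kappa/(2g)<\pi/2$. So we can choose $0<t_0<t_1<\pi/2$ and a solution with $\theta(t_0)=0$ and $\theta(t_1)\in(\pi/2,\pi)$. Define
$$B_n(\nu\cos t)=g\operatorname{sgn}\big(\cos\theta(t)-\cos2\phi_n(t)\big),\qquad t_0\le t\le t_1 .$$
Set $B_n=0$ elsewhere on $[0,\infty)$, and extend it as an odd function. For large $n$ it vanishes on $[-R-1,R+1]$.

Apply Lemma 8 to $W_n=U+B_n$. The term $U$ does not contribute to the weak* limits. By (5.1), the limits exist, are bounded by $g$, and vanish outside $[t_0,t_1]$. On that interval,
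$$w_2=0,\qquad w_0\cos\theta-w_1=gA(\cos\theta)=\dot\theta .\tag{7.1}$$
For $z=i\tau$ with $\tau$ real, put $\beta_\pm=-ib_\pm$. Then (5.2) becomes the real system
$$2\dot\alpha_\pm=\big(\pm(w_0+w_1)-\tau\big)b_\pm,\qquad2\dot b_\pm=\big(\pm(w_0-w_1)-\tau\big)\alpha_\pm,$$
and $\Delta(i\tau)=(\alpha_+\alpha_-+b_+b_-)(\pi/2)$ is real.

For $\tau>2g$, both coefficients are negative. Hence $\alpha_\pm\ge1$ and $b_\pm\le0$, so $\Delta(i\tau)\ge1$.

For $\tau=0$, we have $(\alpha_-,b_-)=(\alpha_+,-b_+)$. Write $\alpha_++ib_+=\varrho e^{i\vartheta/2}$. Then $\dot\vartheta=w_0\cos\vartheta-w_1$ and $\vartheta(t_0)=0$. By (7.1) and uniqueness, $\vartheta=\theta$ on $[t_0,t_1]$. Therefore
$$\Delta(0)=\varrho(\pi/2)^2\cos\theta(t_1)<0 .$$

So $\Delta(i\tau_*)=0$ for some $\tau_*>0$. By Hurwitz's theorem, $H+i(U+B_n)$ has an eigenvalue $2n+i\tau_*+o(1)$. Fix a large $n$ and mollify $B_n$ with a narrow, even, nonnegative kernel. By (S), the non-real eigenvalue persists. ∎

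**Proof of Theorem 3(c).** Choose $g_k$ strictly decreasing to $\kappa$, with $g_1\le\min\{2,\kappa+\varepsilon\}$. Start with $U_0=0$ and with $R_0$ so large that $[-R_0,R_0]$ contains the prescribed interval.

We construct $U_k=U_{k-1}+B_k$ and $R_k\ge R_{k-1}+1$, where $B_k$ is smooth, odd, bounded by $g_k$, and supported in $R_{k-1}\le|x|<R_k$. Then $W=\sum B_k$ is smooth, with $\|W\|_\infty\le g_1$ and $\|W\|_{\rm tail}\le\kappa$. Call $V$ a *$k$-tail* if it is odd and real, $|V|\le2$, and $V=0$ on $[-R_k,R_k]$. For every $k$, the difference $W-U_k$ is a $k$-tail.

*Construction of $W_1$.* Take $B_k$ from Lemma 10, applied to $g_k$, $R_{k-1}$ and $U_{k-1}$. By (S), we can choose $R_k$ so that a non-real eigenvalue with real part greater than $R_{k-1}$ survives the addition of any $k$-tail. The resulting operator has infinitely many non-real eigenvalues.

*Construction of $W_2$.* Suppose inductively that $H+iU_{k-1}$ has real simple spectrum. Take $B$ from Lemma 10 as before, and consider
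$$L(s)=H+i(U_{k-1}+sB),\qquad0\le s\le1 .$$
By (6.3), there is $N$ such that, for all $s$ and all $n\ge N$, the line $\operatorname{Re}z=2n$ is free of spectrum and the strip $2n<\operatorname{Re}z<2n+2$ contains exactly one eigenvalue. That eigenvalue is real by symmetry. The remaining $N$ eigenvalues depend continuously on $s$. Let $Q(s)$ be their total Riesz projection.

The set of $s$ for which $L(s)$ has real simple spectrum is therefore open in $[0,1]$. It contains $0$ but not $1$. Let $s_*$ be the least point of its complement. By continuity the spectrum of $L(s_*)$ is real, so some eigenvalue is multiple. Its eigenspace is one-dimensional, because the Wronskian of two eigenfunctions is constant and integrable. Hence the resolvent of $L(s_*)$ has a pole of order at least two.

Suppose that, for all $s<s_*$, every eigenprojection of $L(s)$ had norm at most $k$. Then
$$\|(L(s)-z)^{-1}Q(s)\|\le\frac{Nk}{\operatorname{dist}(z,\operatorname{spec}L(s))}.$$
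Letting $s\uparrow s_*$ would exclude such a pole. So for some $s<s_*$ an eigenprojection has norm greater than $k$. Put $B_k=sB$. Then $H+iU_k$ again has real simple spectrum.

All the spectra involved lie in $\{\operatorname{Re}z\ge1,\ |\operatorname{Im}z|\le2\}$ and are symmetric about $\mathbb R$. By (S), we can choose $R_k$ so that, after adding any $k$-tail, all eigenvalues with real part at most $k$ are real and simple, and some eigenprojection still has norm greater than $k$.

The resulting operator $H+iW_2$ has real simple spectrum and eigenprojections of unbounded norm. If its eigenfunctions formed a Schauder basis, these would be the coordinate projections of that basis, which are uniformly bounded. Similarity to a self-adjoint operator would also bound them.

Finally, part (b) forces $\|W_j\|_{\rm tail}=\kappa$ for $j=1,2$. ∎

**Proof of Corollary 4.** The Riesz property of [7] requires that, for large $k$, the Riesz projections for the discs $|z-(2k+d)|<1$ be conjugate to the unperturbed projections by one fixed bounded invertible operator. In particular they must have the unperturbed ranks and uniformly bounded norms.

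Let $L=H+iW_2$. The $d$-dimensional operator is the orthogonal sum of the operators $L+2|j|+d-1$ over $j\in\mathbb N_0^{d-1}$. If $N_k$ counts the eigenvalues of $L$ in $(2k,2k+2)$, then the rank for the $k$-th disc is $\sum_jN_{k-|j|}$.

If these ranks eventually agree with the unperturbed ones, taking $d-1$ differences in $k$ gives $N_k=1$ for all large $k$. On the summand $j=0$, the disc projections are then the individual eigenprojections of $L$, apart from finitely many. Their norms are unbounded, so the Riesz property fails. ∎
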